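\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Topological rigidity of Mori cone for Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mori cone of a Fano manifold is determined by its topology, its
first Chern class and its semismall flipping rays.
\end{abstract}

\maketitle

Wi\'sniewski proved that the Mori cone does not vary in a smooth
family of Fano manifolds, \cite{Duke}, \cite{Rigidity}. In this note we
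ask whether a family is needed at all, that is, whether the cone is a
topological invariant. We show that it is, except possibly for the
effect of one special kind of small contraction. That case is left
open.

All varieties are complex and projective. Let $X$ be a Fano manifold
of dimension $n\geq 2$ with canonical class $K$. Its Mori cone
$\cC(X)\subset H_2(X,\R)$ and its nef cone $\cP(X)\subset H^2(X,\R)$
are dual rational polyhedral cones, and $\Pic X=H^2(X,\Z)$ is a
lattice. Every rational class $D\in\cP(X)$ defines a contraction
$g:X\ra Z$ onto a normal variety. It contracts exactly the curves of
$D$-degree zero, $D$ is the pull-back of an ample class, and every
class vanishing on the contracted curves comes from $Z$. We refer to
\cite{KM} for these facts, for Kawamata--Viehweg vanishing and for the
negativity lemma.

The {\sl defect} of a morphism $g$ from a variety $Y$ of dimension $n$
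is
$$r(g)=\max_V\,(2\dim V-\dim g(V)-n)\geq 0,$$
where $V$ runs over the irreducible closed subvarieties of $Y$. One
calls $g$ semismall if $r(g)=0$. We call an extremal ray of $\cC(X)$
{\sl negligible} if its contraction is semismall, and {\sl small} if
its contraction is birational and contracts no divisor. We will use
the inequality of Ionescu and Wi\'sniewski, \cite{Ionescu},
\cite[Theorem 1.1]{Crelle}: if $L$ is the locus of an extremal ray of
length $l$, and $F$ is a component of a non-trivial fiber of its
contraction, then
\begin{equation}\label{IW}
\dim L+\dim F\geq n+l-1.
\end{equation}
In particular, a small negligible ray has length one, and it can exist
only for $n\geq 4$.

\begin{theorem}\label{Main}
Let $X$ and $X'$ be Fano manifolds whose homology and cohomology are
identified by a homeomorphism preserving the first Chern class. Then
$\cC(X)=\cC(X')$ and $\cP(X)=\cP(X')$ if and only if every small
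negligible ray of either manifold lies in the Mori cone of the other.

In particular, the cones coincide if neither manifold has a small
extremal ray of length one.
\end{theorem}

The closest earlier work is \cite{Asian}. There the rays are divided
into those along whose walls Hard Lefschetz fails, which are visible in
the cohomology ring, and the remaining, L-negligible ones. By
\cite{Semismall} the latter are the negligible rays defined above. They
include all blow-downs to smooth centers of codimension two. In
\cite{Asian} they are handled by deforming rational curves, which
requires a family or a symplectic structure. Later results on rigidity,
such as \cite{dFH} and \cite{LLR}, also concern families. The new point
here is that on Fano manifolds the divisorial negligible rays are
topological as well.

The proof combines two ideas. One is the classical Riemann--Roch
argument showing that a numerical $(-1)$-class on a del Pezzo surface
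is effective; see also \cite{OP} for the use of Riemann--Roch on
homeomorphic Fano manifolds. The other, due to de Cataldo and
Migliorini, is that the perverse filtration of a morphism can be read
off from cup products. It rests on the following form of the
decomposition theorem, \cite{BBD}, \cite[Theorems 2.1.1 and
2.1.4]{Maps}.

\begin{theorem}\label{Decomposition}
Let $g:X\ra Z$ be a morphism of projective varieties with $X$ smooth of
dimension $n$, and let $D$ be an ample class on $Z$. Then
$Rg_*\Q_X[n]\cong\bigoplus_b\cF_b[-b]$ with $\cF_b$ perverse, and
$D^k:H^{-k}(Z,\cF_b)\ra H^k(Z,\cF_b)$ is an isomorphism for all $b$ and
all $k\geq 0$.
\end{theorem}

We first use it to compare contractions of the two manifolds.

\begin{lemma}\label{Defect}
Let $X$, $X'$ be as in Theorem \ref{Main} and let a rational class
$D\in\cP(X)\cap\cP(X')$ define contractions $g:X\ra Z$ and
$g':X'\ra Z'$. Then $r(g)=r(g')$. Moreover, suppose that
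$g'=h\circ\pi$ with $\pi:X'\ra Y$ birational, and that some class
$H\in\pi^*H^2(Y,\Q)$ is ample on $X$. Then $r(h)\geq r(g)$.
\end{lemma}

\begin{proof}
The first assertion follows from the second by taking $\pi={\rm id}$
and exchanging the roles of $X$ and $X'$. Put $r=r(g)$ and choose
$V\subset X$ with $2v-z=n+r$, where $v=\dim V$ and $z=\dim g(V)$. Its
class $\alpha\in H^{n-r-z}(X,\Q)$ satisfies
$$D^{z+1}\alpha=0,\qquad \alpha\cdot H^v\neq 0.$$
We read these relations on $X'$ and apply Theorem \ref{Decomposition}
to $g'$. Write $\alpha=\sum\alpha_b$ with
$\alpha_b\in H^{-r-z-b}(Z',\cF_b)$. Multiplication by $D$ preserves the
summands, and for $b>-r$ the map $D^{z+1}$ is injective on
$H^{-r-z-b}(Z',\cF_b)$. Hence $\alpha_b=0$ for $b>-r$.

Next consider $A=Rh_*\Q_Y[n]$. Its $i$-th cohomology sheaf is supported
on the closed set over which the fibers of $h$ have dimension at least
$(n+i)/2$. A component $B$ of this set is the image of a subvariety
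$T\subset Y$ with $\dim T\geq\dim B+(n+i)/2$, so that
$\dim B\leq r(h)-i$. Thus $A$ lies in perverse degrees $\leq r(h)$, and
it has no non-zero morphism to $\cF_b[-b]$ for $b>r(h)$. The pull-back
$\pi^*$ is induced by a morphism $A\ra Rg'_*\Q_{X'}[n]$. Therefore
$H^v$ has components only in the summands with $b\leq r(h)$.

Finally, the Poincar\'e pairing between the summands of index $b$ and
$b'$ is induced by a morphism $\cF_b[-b]\ra({\mathbb D}\cF_{b'})[b']$,
where $\mathbb D$ is Verdier duality. It vanishes for $b+b'<0$, because
perverse sheaves have no extensions of negative degree. Since
$\alpha\cdot H^v\neq0$, we get $r(h)-r\geq0$.
\end{proof}

We will cut birational contractions down to surfaces. Let $g:X\ra Z$
be a birational contraction of a Fano manifold, let $D$ be the
pull-back of a very ample divisor, and let $S$ be the intersection of
$n-2$ general members of $|D|$. We call $S$ a {\sl surface section} of
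$g$. It is smooth and connected, and $K_S=(K+(n-2)D)_{|S}$. A curve
$C\subset S$ contracted by $g$ has $C^2<0$ and
$K_S\cdot C=K\cdot C<0$, so it is a $(-1)$-curve with $K\cdot C=-1$.
Such curves are disjoint, their intersection matrix being negative
definite. If $E$ is a prime divisor with $\dim g(E)=n-2$, then by
Bertini's theorem $E_{|S}$ is a non-empty reduced sum of such curves,
and each of them has $E\cdot C=-1$.

A {\sl numerical blow-down} on $X$ is a pair $(E,c)$, where
$E\in\Pic X$ and $c\in\Hom(\Pic X,\Z)$, such that
\begin{equation}\label{Numerical}
c(E)=c(K)=-1,\qquad \chi(E)=1,\qquad
E\cdot D_1\cdots D_{n-1}=0\ \ \hbox{for all }D_i\in c^\perp.
\end{equation}
Here $c^\perp\subset H^2(X,\R)$ is the kernel of $c$. Note that
$E-K\in c^\perp$.

Such a pair arises from every contraction $\pi:X\ra Y$ of an extremal
ray whose exceptional locus is a divisor $E$ with $\dim\pi(E)=n-2$.
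Indeed, let $c$ be the class of a contracted curve in a surface
section. Classes in $c^\perp$ come from $Y$, which gives the last
condition in (\ref{Numerical}). Both $-K$ and $E-K$ are $\pi$-nef and
$\pi$-big, so relative vanishing gives
$R\pi_*\cO_X(E)=\cO_Y=R\pi_*\cO_X$, whence $\chi(E)=\chi(\cO_X)=1$.

We say that a numerical blow-down is {\sl hidden} if $c^\perp$ contains
an ample class. The next two lemmas restrict hidden blow-downs.

\begin{lemma}\label{NotNef}
If $(E,c)$ is a hidden numerical blow-down on a Fano manifold, then no
positive multiple of $E$ is effective and $E-K$ is not nef.
\end{lemma}

\begin{proof}
Let $H\in c^\perp$ be ample. The first assertion holds because $E\neq0$
and $E\cdot H^{n-1}=0$. Suppose that $E-K$ is nef. For $\epsilon>0$ the
class $M=E-K+\epsilon H$ is ample and lies in $c^\perp$. By
(\ref{Numerical}) and the Khovanskii--Teissier inequality,
\cite[Theorem 1.6.1]{Laz},
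$$M^n=M^{n-1}\cdot(\epsilon H-K)\geq M^{n-1}\cdot(-K)\geq
(M^n)^{(n-1)/n}\,((-K)^n)^{1/n}.$$
Letting $\epsilon$ tend to zero we get $(E-K)^n\geq(-K)^n>0$. So $E-K$
is nef and big, and vanishing gives $h^0(E)=\chi(E)=1$, a
contradiction.
\end{proof}

\begin{lemma}\label{Small}
Let $(E,c)$ be a hidden numerical blow-down on a Fano manifold $X$, and
let $g:X\ra Z$ be the contraction defined by a rational nef class
$D\in c^\perp$. If $E-K$ is negative on every curve contracted by $g$,
then $g$ is birational and contracts no divisor.
\end{lemma}

\begin{proof}
Fix an ample $H\in c^\perp$. On contracted curves we have
$E\cdot C<K\cdot C<0$, so $-E$ is $g$-ample. Hence for any subvariety
$V$ with $z=\dim g(V)<\dim V$,
$$E\cdot V\cdot D^z\cdot H^{\dim V-z-1}<0.$$
Compare this with (\ref{Numerical}). Taking $V=X$ we see that $g$ is
birational. If $g$ contracts a prime divisor $E'$, then taking $V=E'$
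we see that $c(E')\neq0$.

Suppose that such an $E'$ exists. Replace $D$ by a multiple, take a
surface section $S$ and put $d=-E^2\cdot S$. As $E'+c(E')E$ lies in
$c^\perp$, (\ref{Numerical}) gives
\begin{equation}\label{Product}
E\cdot E'\cdot S=c(E')\,d.
\end{equation}
It also shows that $E_{|S}$ is orthogonal to the nef and big class
$D_{|S}$.

Assume first that $\dim g(E')=n-2$. Then $E'_{|S}=\sum C_i$ is a sum of
disjoint $(-1)$-curves, and $m_i=-E\cdot C_i\geq2$ by hypothesis. Since
$c(E')$ is a non-zero integer, (\ref{Product}) yields $d\leq\sum m_i$.
On the other hand $E_{|S}-\sum m_iC_i$ is orthogonal to $D_{|S}$ and
has square $\sum m_i^2-d$. The Hodge index theorem gives
$\sum m_i^2\leq d\leq\sum m_i$, which is impossible.

Assume now that $\dim g(E')\leq n-3$. Then $E'\cap S=\emptyset$, so
$d=0$ by (\ref{Product}), and $E_{|S}$ is numerically trivial by the
Hodge index theorem. In particular $S$ contains no contracted curve.
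Being a union of fibers, it lies in the open set where $g$ is an
isomorphism. We have $H^1(\cO_X)=0$, and $H^i(X,-jD)=0$ for $i<n$ and
$j>0$, so the Koszul complex gives $H^1(\cO_S)=0$. Thus $E_{|S}$ is
torsion.

By \cite[Theorem 1]{RS}, the divisor class group of a normal projective
variety of dimension at least three injects into that of a general
hyperplane section. Hence $\Cl Z\ra\Cl g(S)$ is injective, and $g_*E$
is torsion. So a positive multiple of $E$ is linearly equivalent to a
$g$-exceptional divisor. That divisor is effective by the negativity
lemma, because $-E$ is $g$-nef. This contradicts Lemma \ref{NotNef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The condition is obviously necessary. Assume that it holds and that the
cones differ. The homeomorphism preserves orientation, since $c_1^n>0$
on both manifolds, and it preserves rational Pontryagin classes by
Novikov's theorem, \cite{Novikov}. As
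$\chi(D)=\int e^{D+c_1/2}\widehat A$, it preserves $\chi$. So $X$ and
$X'$ have the same numerical blow-downs.

The cone $\Sigma=\cP(X)\cap\cP(X')$ is rational polyhedral and contains
$-K$ in its interior. We may assume that $\Sigma\neq\cP(X)$. Then some
facet $Q$ of $\Sigma$ meets the interior of $\cP(X)$. A rational class
$H$ in the relative interior of $Q$ is ample on $X$, and on $X'$ it
defines the contraction $\pi:X'\ra Y$ of an extremal ray. This ray is
negligible by Lemma \ref{Defect}. It does not lie in $\cC(X)$, so by
assumption it is not small. Thus the exceptional locus of $\pi$ is a
prime divisor $E$ with $\dim\pi(E)=n-2$. We obtain a numerical
blow-down $(E,c)$ which is hidden on $X$, and $Q=\Sigma\cap c^\perp$.

By Lemma \ref{NotNef} the class $E-K\in c^\perp$ is not in $Q$. So there
is a linear form $\lambda$ on $c^\perp$, non-negative on $Q$ and cutting
out a facet $\Phi$ of $Q$, such that $\lambda(E-K)<0$. Take a rational
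class $D$ in the relative interior of $\Phi$, and let $g:X\ra Z$ and
$g'=h\circ\pi:X'\ra Z'$ be its contractions.

A curve contracted by $g$ or by $g'$ is non-negative on $Q$ and
vanishes on $\Phi$. Therefore either its class is proportional to $c$,
or it restricts to a positive multiple of $\lambda$ on $c^\perp$ and is
negative on $E-K$. On $X$ only the second case occurs, because $H$ is
ample. On $X'$ the divisor $E$ is negative on the curve in both cases.
So all curves contracted by $g'$ lie in $E$, and $g'$ is birational.

We claim that $g'=\pi$. Otherwise $g'$ factors through the contraction
$\varphi$ of another extremal ray of $X'$. Let $V\subset E$ be a
component of maximal dimension of its locus. By (\ref{IW}),
$$2\dim V-\dim\varphi(V)\geq n.$$
Let $W$ be a component of $\pi^{-1}(\pi(V))$ containing $V$. If
$W\neq V$, then $\dim W>\dim V$ while
$\dim g'(W)=\dim g'(V)\leq\dim\varphi(V)$. If $W=V$, then a general
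point of $V$ lies on no other component, so a curve through it which is
contracted by $\pi$ lies in $V$. Such curves are contracted by $g'$ and
not by $\varphi$, hence $\dim g'(V)<\dim\varphi(V)$. In both cases
$r(g')\geq1$.

Now let $T\subset Y$ be any subvariety. If $h$ is generically finite on
$T$, then $2\dim T-\dim h(T)\leq n$. If not, $T$ is covered by images of
curves contracted by $g'$, so $T\subset\pi(E)$. Then $T$ is the image
of a subvariety of $X'$ of larger dimension, and
$2\dim T-\dim h(T)\leq n+r(g')-2$. It follows that $r(h)<r(g')$. This
contradicts Lemma \ref{Defect}, because $H$ is ample on $X$ and comes
from $Y$. The claim is proved.

Thus $D$ lies in the relative interior of the facet
$\cP(X')\cap c^\perp$. As it lies on the relative boundary of $Q$, it is
not ample on $X$, and $g$ contracts some extremal ray $R$ of $\cC(X)$.
This ray is small by Lemma \ref{Small}, and it is negligible because
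$r(g)=r(\pi)=0$ by Lemma \ref{Defect}. By assumption $R\subset\cC(X')$.
But $D\cdot R=0$, so the claim shows that $R$ is spanned by $c$. This
is absurd, since $c(H)=0$ and $H$ is ample on $X$.
\end{proof}

In the absence of small rays much less than the topology is needed, and
the cone can be written down. The Hilbert polynomial
$\chi:\Pic X\ra\Z$ determines, through its two leading terms, the forms
$D^n$ and $K\cdot D^{n-1}$. The bilinear form
$q_D(A,B)=A\cdot B\cdot D^{n-2}$ is non-degenerate for ample $D$, by
the Hodge index theorem, so $\chi$ determines $K$ too. Hence it
determines the subset
$$\Delta=\{D^n=0\}\ \cup\ \{\det q_D=0\}\ \cup\
\bigcup_{(E,c)}c^\perp\ \subset\ H^2(X,\R),$$
where $(E,c)$ runs over all numerical blow-downs.

\begin{theorem}\label{Hilbert}
Let $X$ be a Fano manifold without small extremal rays. Then its ample
cone is the connected component of $H^2(X,\R)\setminus\Delta$
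containing $-K$. In particular, an isomorphism between the Picard
groups of two such manifolds which preserves $\chi$ identifies their
nef cones and their Mori cones.
\end{theorem}

\begin{proof}
Every facet of $\cP(X)$ lies in $\Delta$. Indeed, if its contraction is
of fiber type, then $D^n=0$ on the facet. If it maps a divisor $E$ to a
subvariety of codimension at least three, then $E$ is in the kernel of
$q_D$. In the remaining case the facet comes from a numerical
blow-down.

It remains to see that the ample cone misses $\Delta$, that is, that no
numerical blow-down $(E,c)$ is hidden. Suppose one is. By Lemma
\ref{NotNef}, the class $E-K$ violates the inequality defining some
facet $\Phi$ of $\cP(X)\cap c^\perp$. A rational class in the relative
interior of $\Phi$ defines a contraction which is not an isomorphism.
As in the previous proof, $E-K$ is negative on all contracted curves.
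By Lemma \ref{Small} the contraction is small, contrary to our
assumption.
\end{proof}

The integral structure cannot be dropped from Theorems \ref{Main} and
\ref{Hilbert}. On a del Pezzo surface of degree four, let $f$ be the
class of a conic and $e$ a line with $e\cdot f=1$. The reflection in
$v=2f+K$ is an automorphism of the rational cohomology ring fixing the
Chern classes. It sends $e$ to the non-integral class $e+v/2$. As the
lines are the extremal classes of anticanonical degree one, it moves
the Mori cone.

Nor does the description in Theorem \ref{Hilbert} extend to small
rays. On the Fano fourfold
${\mathbb P}(\cO\oplus\cO(1)^{\oplus2})$ over ${\mathbb P}^2$, let $\xi$
be the tautological class and $\eta$ the pull-back of a line. Then
$\xi$ defines a small negligible contraction. But $-K=3\xi+\eta$,
$\xi^4=3$, $\xi^3\eta=2$ and $\xi^2\eta^2=1$, which shows that
$\xi\notin\Delta$. We do not know whether small negligible rays are
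nevertheless preserved by every homeomorphism of Fano manifolds which
preserves $c_1$. By Theorem \ref{Main}, that would give the topological
invariance of the Mori cone for all Fano manifolds.

\end{document}
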